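\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bC}{\mathbb C}\newcommand{\bE}{\mathbb E}\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}\newcommand{\bD}{\mathbb D}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\fs}{\mathfrak s}
\newcommand{\GW}{\mathrm{GW}}\newcommand{\st}{\mathrm{st}}\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Th}{\mathrm{Th}}\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\tail}{\mathrm{tail}}\newcommand{\core}{\mathrm{core}}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
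\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The product formula in complex and Morava $K$-theories]{The symplectic product formula in complex and Morava $K$-theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the product formula for the Gromov--Witten classes of closed symplectic manifolds in complex $K$-theory, for all stable $(g,n)$. In Morava $K$-theory the same formula is false. We construct a universal unit, given by a product over the nodes of the domain, and show that the virtual classes weighted by it satisfy the product formula in every complex-oriented Morava-local theory at an odd prime. K\"unneth formulas for the quantum products follow.
\end{abstract}

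\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The product formula, predicted in \cite{KM94}, computes the Gromov--Witten classes of $X_0\times X_1$ from those of the factors. With rational coefficients, it is due to \cite{KM96,Beh99} for projective varieties and to \cite{RT95} for semi-positive manifolds in genus $0$. Hirschi and Swaminathan \cite{HS24} built global Kuranishi charts in every genus and deduced the rational formula for all closed symplectic manifolds, provided that $(g,n)\ne(1,1),(2,0)$.

A global chart carries more than a rational class. Abouzaid, McLean and Smith \cite{AMS21,AMS24} used such charts to define invariants in complex $K$-theory and in complex-oriented Morava-local theories; see \cite{Yan26} for computations. For projective varieties, a product formula in algebraic quantum $K$-theory was proved by Chou, Herr and Lee \cite{CHL20}. For general symplectic manifolds, we know of no product formula with coefficients other than $\bQ$.

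The difficulty is that the moduli space of stable maps to $X_0\times X_1$ is only a modification of the fibre product, over $\Mbar_{g,n}$, of the moduli spaces of the factors. The two differ, for instance, where a bubble in $X_0$ collides with a bubble in $X_1$. Rational fundamental classes ignore such modifications, but classes in a general complex-oriented theory do not.

\subsection{Main results}
Throughout, $2g-2+n>0$. For a closed symplectic manifold $X$, a class $A\in H_2(X,\bZ)$ and a coefficient theory $\bE$ as in \S\ref{ss:coeff}, the charts of \cite{HS24} define a class
\[
\GW^X_{g,n,A}\in\bE^*(X^n\times\Mbar_{g,n}).
\]
For $X=X_0\times X_1$ and $A_i\in H_2(X_i,\bZ)$, the \emph{product formula} is the identity
\begin{equation}\label{PF}
\sum_{(\mathrm{pr}_i)_*A=A_i}\GW^{X}_{g,n,A}=\GW^{X_0}_{g,n,A_0}\cdot\GW^{X_1}_{g,n,A_1}
\quad\text{in }\bE^*(X_0^n\times X_1^n\times\Mbar_{g,n}).
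\end{equation}

\begin{theorem}[$K$-theory]\label{thm:K}
In complex $K$-theory and in rational cohomology, \eqref{PF} holds for all closed symplectic manifolds $X_0,X_1$, all $A_0,A_1$ and all stable $(g,n)$.
\end{theorem}

The rational case contains \cite[Theorem 1.3]{HS24} and covers the two excluded pairs, as anticipated in Remark 7.9 there. One would like \eqref{PF} to hold in every theory. It does not.

\begin{theorem}[Obstruction]\label{thm:obs}
Suppose that \eqref{PF} holds in $\bE$ whenever the $X_i$ are projective spaces, the $A_i$ are the classes of lines and $(g,n)=(0,3)$. Then the formal group law of $\bE$ is $x+y-\beta xy$ for some $\beta$. Thus, for any choice of complex orientation, \eqref{PF} fails in Morava $K$-theory at every odd prime and every height, and in Morava $E$-theory of height at least $2$.
\end{theorem}

Our main result removes this obstruction by a normalization of the virtual class which depends only on the domain curve.

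\begin{theorem}[Product formula]\label{thm:main}
To each versal family $C$ of prestable curves of type $(g,n)$ one can naturally assign a unit $\theta(C)$ in the degree zero $MU[\frac12]$-cohomology of its base, equal to $1$ if the curves are stable, with the following property. In every complex-oriented Morava-local theory at an odd prime, the classes $\widehat\GW{}^X_{g,n,A}$ obtained by weighting the virtual class by $\theta$ are independent of the chart and of the tame almost complex structure, and they satisfy \eqref{PF} for all $X_0,X_1,A_0,A_1$ and all stable $(g,n)$.

In genus $0$ a variant of $\theta$ is defined over $MU$, and the conclusion holds at the prime $2$ as well.
\end{theorem}

In $K$-theory, put $\widehat\GW=\GW$. On the Novikov completion of $\bE^*(X)$ define
\[
\mathsf m(a,b)=\sum_A\mathsf q^{\omega(A)}(\mathrm{pr}_3)_*\big((a\times b\times 1)\cdot\widehat\GW{}^X_{0,3,A}\big).
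\]
This is the cup product modulo positive powers of $\mathsf q$, so the equation $\mathsf m(a*b,1)=\mathsf m(a,b)$ defines a product $*$. In $K$-theory, this is the recipe of Givental and Lee \cite{Giv00,Lee04} for the small quantum product.

\begin{corollary}[K\"unneth formula]\label{cor:kunneth}
In complex $K$-theory and in every complex-oriented Morava-local theory, the cross product intertwines $*_{X_0}\otimes *_{X_1}$ with $*_{X_0\times X_1}$. It is an isomorphism of Novikov completions whenever the classical K\"unneth map is bijective, as it always is in Morava $K$-theory.
\end{corollary}

\begin{remark}[What is not proved]
Positive genus at the prime $2$ remains open for Morava-local theories. Remark \ref{rem:two} shows that our local correction cannot exist there in height at least $2$. In the Morava-local case, we neither use nor prove associativity of $*$, and we do not compare $*$ with the product of \cite{AMS24}. The integer and bordism valued invariants of \cite{BX22,AB24} are not treated.
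\end{remark}

\begin{remark}[Earlier work]
Our analytic input is the chart for a product from \cite[\S7]{HS24}, which follows the strategy of \cite{Beh99}. Given this, Theorem \ref{thm:K} rests on the birational invariance of the structure sheaf, as does \cite{CHL20}. Corrections governed by a formal group law occur in \cite{CG06,AMS24}. The norm used to define $\theta$ is a version with supports of the power operations of \cite{Qui71}, taken along the immersions studied in \cite{EG07}. The quotient $(x-_Fy)/(x-y)$ is familiar from shuffle algebras \cite{YZ18}. The rational identity in Lemma \ref{lem:shuffle} is the Kleiss--Kuijf relation \cite{KK89}, and the successive contraction of tails in \S\ref{sec:factor} is patterned on \cite{Has03}.
\end{remark}

\subsection{Overview of the paper}
In \S\ref{sec:prelim} we recall the charts and the map $\Psi$ which compares their base spaces. In \S\ref{sec:main} we construct $\theta$ and state Theorem \ref{thm:base}, which computes $\Psi_*\theta$. Two local identities are proved in \S\ref{sec:local}, and Appendix \ref{app} shows how to globalize them. In \S\ref{sec:factor} we factor $\Psi$ into maps having these two local forms, which proves Theorem \ref{thm:base}. The results stated above are deduced in \S\ref{sec:pf}.

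\subsection*{Conventions}
We write $\Mbar$ for the orbifold $\Mbar_{g,n}$, and we denote tensor products of line bundles by juxtaposition. All choices are invariant under the compact symmetry group at hand. Since zero loci of obstruction sections are compact, base spaces are tacitly replaced by relatively compact invariant open subsets in all topological constructions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coefficient theories}\label{ss:coeff}
A \emph{coefficient theory} $\bE$ is one of the following: rational cohomology; complex $K$-theory, with $\bE^*([M/G])=K_G^*(M)$; or a \emph{Morava-local theory}. The last is a complex-oriented homotopy commutative ring spectrum which is $K(h)$-local for some prime and some height $h\ge1$, evaluated on Borel constructions.

Complex bundles $V$ have Thom classes $\Th_V$ and Euler classes $e(V)$. Representable complex-oriented maps have Gysin homomorphisms on properly supported classes, which satisfy the projection formula and transverse base change. For a stably complex orbifold $N$ and a compact orbifold $M$, there is also an integration map
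\[
\textstyle\int_N\colon\bE^*_c(M\times N)\to\bE^*(M).
\]
It is given by the orbifold index \cite{Kaw81} in $K$-theory, and by the slant product with the fundamental class \cite{Che13} in the Morava-local case; see \cite{AMS21} and \cite[\S\S2--3]{AMS24}. It is natural in $M$ and $\bE^*(M)$-linear, and
\begin{equation}\label{int}
\textstyle\int_{N_0\times N_1}a_0a_1=\int_{N_0}a_0\cdot\int_{N_1}a_1,\qquad \int_N(\mathrm{id}\times\psi)_*a=\int_{N'}a
\end{equation}
for $\psi\colon N'\to N$ representable.

\subsection{Global Kuranishi charts}\label{ss:charts}
By \cite[Theorem 1.1 and \S3]{HS24}, the space $\Mbar_{g,n}(X,A;J)$ has a stably complex rel--$C^\infty$ global Kuranishi chart $\cK=(G,\cT/\cB,\cE,\fs)$, unique up to equivalence, and up to cobordism over a fixed $\cB$ when $J$ varies. Here $G=\mathrm{PU}(N+1)$. The base $\cB$ is a $\mathrm{PGL}(N+1)$-invariant quasi-projective open set of stable maps $\iota\colon C\to\bP^N$ of some degree $m$, which have no automorphisms and satisfy $H^1(C,\iota^*T_{\bP^N})=0$. The universal curve on $\cB$ is therefore \emph{versal}, meaning that $\cB$ is smooth over the stack of prestable curves. Over $\fs^{-1}(0)$ it is the domain of the stable map to $X$.

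By the Peter--Weyl theorem, a neighbourhood of $\fs^{-1}(0)$ embeds fibrewise in the product of $\cB$ with a representation. Stabilizing by the normal bundle, we may assume that $\cT$ is open in such a product and that $[\cT/G]$ and $\cE$ are stably complex. Let $\Gamma_\ev$ and $\Gamma_\st$ be the pullbacks of the diagonal classes of $X^n$ and $\Mbar$ under $\mathrm{id}\times\ev$ and $\mathrm{id}\times\st$. For a weight $\xi\in\bE^0_G(\cB)$, set
\begin{equation}\label{GWdef}
\GW^X_{g,n,A}(\xi)=\int_{[\cT/G]}\Gamma_\ev\cdot\Gamma_\st\cdot\fs^*\Th_\cE\cdot\xi\ \in\ \bE^*(X^n\times\Mbar),
\end{equation}
and put $\GW=\GW(1)$. By \eqref{int}, this is unchanged by equivalences and cobordisms of charts which respect $\xi$.

\subsection{The chart of a product}\label{ss:product}
Let $\cK_i=(G_i,\cT_i/\cB_i,\cE_i,\fs_i)$ be charts for $(X_i,A_i)$, with universal maps $\iota_i\colon C_i\to\bP^{N_i}$ of degree $m_i$. Put $G=G_0\times G_1$. Let $\cN$ be the space of stable maps $C\to\bP^{N_0}\times\bP^{N_1}$ whose projections stabilize to points of $\cB_0$ and $\cB_1$. We use the following result, which holds for all stable $(g,n)$.

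\begin{proposition}[{\cite[Lemmas 7.3, 7.5 and 7.6]{HS24}}]\label{prop:HS}
The space $\cN$ is a complex manifold, and the map
\[
\Psi\colon\cN\to P:=\cB_0\times_{\Mbar}\cB_1
\]
is proper and birational. The pullback of $\cK_0\times\cK_1$ to $\cN$ is a chart for the union of the spaces $\Mbar_{g,n}(X_0\times X_1,A;J_0\times J_1)$ over all $A$ projecting to $(A_0,A_1)$. It is stably complex equivalent to the chart of \S\ref{ss:charts}.
\end{proposition}

A \emph{tail} of a prestable curve $C$ is a connected genus zero subcurve which meets the rest of $C$ in one node and contains at most one marked point. Two tails are nested or disjoint. A node is a \emph{tail node} if it cuts off a tail, and a \emph{core node} otherwise. Over each node of the stabilization $\bar C$ lies a chain of core nodes, and the smoothing parameter of that node is the product of theirs. Consequently $\st\colon\cB_i\to\Mbar$ is flat, and $P$ is locally the product of a manifold with hypersurfaces
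\begin{equation}\label{toric}
s_0\cdots s_a=s'_0\cdots s'_b,
\end{equation}
one for each node of $\bar C$.

Say that a smooth section of a complex bundle \emph{defines} a complex submanifold if, locally, it is an invertible smooth complex matrix times a minimal system of holomorphic equations. Any complex identification of the bundle with the normal bundle is the derivative of such a section, by a partition of unity.

Let $\bD\to\Mbar\times\Mbar$ be an \'etale tubular neighbourhood of the diagonal immersion, and choose a section $f$ of $\mathrm{pr}_0^*T_{\Mbar}$ defining $\Mbar\subset\bD$. Pulling back gives a complex $G$-manifold $Y$, \'etale over $\cB_0\times\cB_1$, and a bundle $V\to Y$ with a section $f$ such that $P=f^{-1}(0)$. We regard $\Psi$ as a map to $Y$ and put
\[
[P]=f^*\Th_V.
\]

\section{Main construction}\label{sec:main}

\subsection{Cocycles}
For a Hermitian space $V$, let $MU(V)$ be the Thom space of the tautological bundle on the Grassmannian of $(\dim V)$-planes in $V\otimes\bC^\infty$. We fix a strict model $R$ of $MU[\frac12]$. It consists of based spaces $R(V)$, functorial in $V$, with associative and commutative products $R(V)\wedge R(V')\to R(V\oplus V')$ and multiplicative maps $MU(V)\to R(V)$. We require that $R(V)\to\Omega^IR(V\oplus I)$ be a weak equivalence for $V\neq0$.\footnote{Smash the commutative orthogonal ring spectrum $V\mapsto\Omega^{iV}MU(V\otimes_{\mathbb R}\bC)$ (compare \cite[\S6.1]{Sch18}) with a commutative model of $\mathbb S[\frac12]$, take a positive fibrant replacement \cite{MMSS01}, and restrict to Hermitian spaces. The splitting $V\otimes_{\mathbb R}\bC=V\oplus\bar V$ provides the maps from $MU(V)$.} Write $\eta\colon S^V\to MU(V)\to R(V)$ for the unit.

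Let $V$ be a Hermitian $G$-bundle on a $G$-manifold $Y$. A \emph{$V$-cocycle} is a section of $\Omega^IR(V\oplus I)$ over the Borel construction of $Y$, for some auxiliary Hermitian $G$-bundle $I\ne0$. By the Thom isomorphism, homotopy classes of $V$-cocycles form the group $R_G^{2\,\mathrm{rk}V}(Y)$. A section $f$ of $V$ gives the cocycle $\eta(f)\colon w\mapsto\eta(f,w)$, which represents $e(V)$.

For $Z\subset Y$ closed, let $R^*_Z(Y)$ be the limit of the groups $R^*_G(Y,Y\setminus K)$ over the closed neighbourhoods $K$ of $Z$. An element of $1+R^0_Z(Y)$ is represented by a $0$-cocycle equal to $1$ outside any given $K$. It is invertible if its value at every point is $1$.

\subsection{Norms}
Let $q\colon U\to Y$ be \'etale, and let $K\subset U$ be closed and proper over $Y$. We shrink $U$ around $K$ when convenient, so that $q$ has boundedly many sheets.

\begin{construction}[Norm]\label{con:norm}
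Suppose we are given a Hermitian bundle $V\to Y$ with a section $f$, and a subbundle $Q\subset q^*V$ such that the subspaces $Q_u\subset V_y$, for $u\in q^{-1}(y)$, are mutually orthogonal. Write $f_u$ for the component of $f$ in $Q_u$. Let $\alpha$ be a $Q$-cocycle on $U$, with auxiliary bundle $I$, which equals $\eta(f_u)$ outside $K$.

Choose a Hermitian bundle $\mathbf I\to Y$ and an isometric embedding $I\subset q^*\mathbf I$ whose sheets are also mutually orthogonal. To find one, embed $I$ in a trivial bundle and $U$ in a representation. Tensoring with $(1,u,\dots,u^{\otimes k})$ for large $k$ makes the sheets independent, and a suitable metric is obtained by a partition of unity. For $w\in\mathbf I_y$, define
\begin{equation}\label{norm}
\Nm(\alpha)(y,w)=\Big(\prod_{u\in K\cap q^{-1}(y)}\alpha(u,w_u)\Big)\cdot\eta(f_\perp,w_\perp),
\end{equation}
where $\perp$ denotes the component orthogonal to the sheets in the product. Including a sheet outside $K$ does not change this expression. It is therefore continuous and defines a $V$-cocycle on $Y$. Note that $\Nm(\eta(f_u))=\eta(f)$.
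\end{construction}

\begin{lemma}[Properties of the norm]\label{lem:norm}
Let $Z\subset U$ be closed and proper over $Y$. For $V=0$, Construction \ref{con:norm} gives a well-defined map
\[
\Nm\colon 1+R^0_Z(U)\to1+R^0_{q(Z)}(Y).
\]
It is multiplicative, commutes with pullback along maps $Y'\to Y$, and is transitive for compositions of \'etale maps. It depends only on the germ of $U$ along $Z$, and it takes disjoint unions to products.
\end{lemma}

\begin{proof}
Two choices of $\mathbf I$ are related by a rotation in their direct sum. A homotopy of $\alpha$ which is constant outside $K$ gives a homotopy of $\Nm(\alpha)$ which is constant outside $q(K)$. For multiplicativity, use $\mathbf I\oplus\mathbf I'$ and the commutativity of $R$. For transitivity, choose the embeddings one after the other. The other assertions can be read off from \eqref{norm}.
\end{proof}

\subsection{The class $\theta$}
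For line bundles $L,M$ and a power series $t=e+O(e^2)$ in the Euler class, put
\[
\Phi_t(L,M)=\frac{e(LM^{-1})}{t(L)-t(M)}.
\]
This is a power series in $e(L),e(M)$ with constant term $1$. From now on, $t(L)=\frac12(e(L)-e(L^{-1}))$, so that $t(L^{-1})=-t(L)$. Define
\begin{equation}\label{factors}
\phi(L,M)=\frac{\Phi_e(L,M)}{\Phi_e(M,M)},\qquad
\chi(L,M)=\frac{\Phi_t(L,M)}{\sqrt{\Phi_t(L,L)\,\Phi_t(M,M)}}.
\end{equation}
Both series equal $1$ when $L=M$. Moreover,
\begin{equation}\label{sym}
\phi(L,\bC)=1,\qquad\chi(L,M)=\chi(M^{-1},L^{-1}).
\end{equation}

Let $D\subset U$ be an effective Cartier divisor and put $M=L(-D)$. A series equal to $1$ for $L=M$ has the form $1+e(LM^{-1})\cdot(\cdots)$. Replacing this Euler class by the pullback of $\Th_{\cO(D)}$ under the canonical section gives a unit in $1+R^0_D(U)$, which depends only on the restrictions of the line bundles to $D$. For the series \eqref{factors}, we denote these units by $\phi[L,D]$ and $\chi[L,D]$.

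Now let $C$ be a family of prestable curves of type $(g,n)$ over a complex $G$-manifold $B$, with smooth general fibre. The pairs consisting of a point of $B$ and a node of its fibre form a Cartier divisor $Z$ in a manifold $U$ \'etale over $B$. For a versal family, $U$ is a tubular neighbourhood of the immersion $Z\to B$, and in general it is obtained by pullback. We have $Z=Z^\tail\sqcup Z^\core$.

Order the two branches at a node. If $L$ is the tangent line of the first branch and $M$ is the cotangent line of the second, then $\cO(Z)|_Z=LM^{-1}$. At a tail node, we put the tail second and obtain $\phi[L,Z^\tail]$. At a core node, $\chi[L,Z^\core]$ is defined on the double cover which orders the branches. It is invariant by \eqref{sym}, so it descends uniquely, because $2$ is invertible in $R$.

\begin{definition}[Normalized classes]\label{def:theta}
Set $\theta^\tail(C)=\Nm\,\phi[L,Z^\tail]$ and $\theta^\core(C)=\Nm\,\chi[L,Z^\core]$, and define
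\[
\theta(C)=\theta^\tail(C)\,\theta^\core(C)\,\theta^\core(\bar C)^{-1}\in R^0_G(B).
\]
If $2$ is invertible in the Morava-local theory $\bE$, its orientation extends to $R$. We then put $\widehat\GW=\GW(\theta(C))$, where $C$ is the universal curve on $\cB$.
\end{definition}

By Lemma \ref{lem:norm}, $\theta$ commutes with pullback of families. The equivalences of \cite[\S6.1 and Lemma 7.6]{HS24} pass through doubly thickened charts, whose universal curve is the pullback of both given ones. The cobordisms of \cite[\S6.2]{HS24} keep the base fixed. Hence $\widehat\GW$ is independent of the chart and of $J$, and for a product it can be computed using $\theta(C)$ on $\cN$.

\subsection{Statement of the main result}

\begin{theorem}[Push-forward of $\theta$]\label{thm:base}
In the setting of \S\ref{ss:product}, we have
\[
\Psi_*\theta(C)=\theta(C_0)\,\theta(C_1)\,[P]\quad\text{in }R^*_P(Y).
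\]
\end{theorem}

The proof occupies \S\ref{sec:local} and \S\ref{sec:factor}.

\section{Local models}\label{sec:local}

A local model will consist of a compact Lie group $H$ with identity component a torus $T$, a complex $H$-manifold $W$, an equivariant holomorphic map $\gamma$ from $W$ to a representation $Q$, and a resolution $\pi\colon\tilde W\to\gamma^{-1}(0)\subset W$. It also includes a closed set $Z_W\subset\gamma^{-1}(0)$, away from which $\gamma^{-1}(0)$ is cut out transversely and $\pi$ is an isomorphism, and a unit $\rho\in1+R^0_H(\tilde W,\tilde W\setminus\pi^{-1}Z_W)$. Only two kinds of model are needed.

\begin{lemma}[Restriction to points]\label{lem:points}
Let a torus $T$ act diagonally on $\bC^k$. Let $W$ be an open union of coordinate strata, and let $Z\subset W$ be a closed union of strata. Suppose that each stratum of $Z$ is a $T_\bC$-orbit whose stabilizer is connected and has nonzero normal weights. Then the map $R^*_T(W,W\setminus Z)\to\prod_{x\in Z}R^*(BT_x)$ is injective.
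\end{lemma}

\begin{proof}
A class which vanishes away from a closed stratum is pushed forward from it. Restricting back multiplies by the normal Euler class, which is a nonzero element of the domain $R^*(BT_x)$. Now induct on the number of strata.
\end{proof}

\subsection{The blow-up model}
Let $H=T$ have a basis of characters $L,M_0,M_1$, and let $M_2$ be the trivial character. For $r\in\{2,3\}$, put
\[
W=\bigoplus_{0\le j<r}LM_j^{-1},\qquad Q=0,\qquad Z_W=\{0\}.
\]
Let $\pi$ be the blow-up of the origin, with exceptional divisor $E$, and put $N=L(-E)$. The series
\begin{equation}\label{rhoB}
\rho=\phi(L,N)\prod_{j=0,1}\frac{\phi(N,M_j)}{\phi(L,M_j)}
\end{equation}
equals $1$ for $N=L$, so it defines a unit supported on $E$.

\begin{lemma}[Blow-up identity]\label{lem:blowup}
The restriction of $\pi_*\rho$ to the origin is $1$.
\end{lemma}

\begin{proof}
By \eqref{sym}, we may let the product in \eqref{rhoB} run over $0\le j<r$. There are $r$ fixed points in $\tilde W$. At the $j$th, $N=M_j$, the tangent weights are $LM_j^{-1}$ and $M_jM_k^{-1}$ for $k\neq j$, and $\rho=\prod_{k\ne j}\Phi_e(M_j,M_k)/\Phi_e(L,M_k)$. Write $x=e(L)$ and $y_j=e(M_j)$. Torus localization and Lagrange interpolation give
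\[
\pi_*\rho=\sum_j\prod_{k\neq j}\frac{\Phi_e(M_j,M_k)\,e(LM_k^{-1})}{\Phi_e(L,M_k)\,e(M_jM_k^{-1})}=\sum_j\prod_{k\ne j}\frac{x-y_k}{y_j-y_k}=1.\qedhere
\]
\end{proof}

\subsection{The shuffle model}
Fix $d\ge m_0,m_1$ and a power of two $\ell>3d$. Let $\Sigma$ be the simplicial complex on $\bZ/\ell$ whose simplices are the subsets of the intervals $\{j,\dots,j+d\}$. Each simplex is linearly ordered. Let $W\subset\bC^\ell\times\bC^\ell$ consist of the pairs $(s,s')$ such that the vanishing coordinates of each of $s,s'$ form a simplex, possibly empty. Put
\[
\tau=\textstyle\prod_js_j,\qquad\tau'=\prod_js'_j,\qquad\gamma=\tau-\tau',\qquad Z_W=\{\tau=\tau'=0\}.
\]
The character group of $T$ is generated by the weights of the coordinates and by two further characters $L,M$, subject to the relations that $\tau$ and $\tau'$ both have weight $Q=LM^{-1}$. Let $H=T\rtimes\Lambda$, where $\Lambda=(\bZ/\ell)^2\rtimes\bZ/2$. The cyclic factors rotate the indices of $s$ and of $s'$. The involution negates all indices and sends $(L,M)$ to $(M^{-1},L^{-1})$.

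The hypersurface $\gamma^{-1}(0)$ is the toric variety of the fan over the cell complex $\Sigma\times\Sigma$. Subdivide this complex by the staircase triangulation, whose simplices are the chains in the product order. This triangulation is unimodular and $\Lambda$-invariant, so it defines an equivariant resolution $\tilde W$. The toric divisors of $\tilde W$ are indexed by pairs $(i,j)$.

For a family of divisors $D_v$ indexed by the vertices of an ordered simplicial complex, consider the unit
\begin{equation}\label{chain}
\prod_v\chi\Big[L\big(-\textstyle\sum_{v'\prec v}D_{v'}\big),\,D_v\Big],
\end{equation}
where $v'\prec v$ means that $(v',v)$ is an ordered edge. Denote the resulting units on $\tilde W$ by $\chi_s$, $\chi_{s'}$ and $\chi_r$ for the divisors $\{s_i=0\}$, the divisors $\{s'_j=0\}$ and the toric divisors of $\tilde W$, respectively. Let $\chi_\tau=\chi[L,\{\tau=0\}]$, and put
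\[
\rho=\chi_r\,\chi_\tau\,\chi_s^{-1}\chi_{s'}^{-1}.
\]
By \eqref{sym}, this unit is $\Lambda$-invariant. Since $|\Lambda|$ is invertible, $R_H^*$ is the $\Lambda$-invariant part of $R_T^*$, so $\rho$ is an $H$-equivariant class.

\begin{lemma}[Shuffle identity]\label{lem:shuffle}
For each $x\in Z_W$, the restriction of $\pi_*\rho$ to $R^*(BT_x)$ is $e(Q)$.
\end{lemma}

\begin{proof}
Suppose that $a+1$ coordinates of $s$ and $b+1$ coordinates of $s'$ vanish at $x$. Then $T_x$ is a torus with a basis of characters $L,M,L_1,\dots,L_a,L'_1,\dots,L'_b$. Consider the words $u=(L_1,\dots,L_a)$ and $u'=(L'_1,\dots,L'_b)$. To a word $w=(N_1,\dots,N_k)$, attach the weights $N_iN_{i+1}^{-1}$ for $0\le i\le k$, where $N_0=L$ and $N_{k+1}=M$. The vanishing coordinates of $s$ and $s'$ have the weights attached to $u$ and $u'$. The fixed points over the normal slice at $x$ correspond to the shuffles $w$ of $u$ and $u'$, and their tangent weights are those attached to $w$. Put
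\[
\Theta(w)=\prod_{i=0}^k\frac{\chi(N_i,N_{i+1})}{e(N_iN_{i+1}^{-1})}.
\]
Localization gives $\pi_*\rho=e(Q)\,\Theta(\emptyset)\sum_w\Theta(w)\big/\big(\Theta(u)\Theta(u')\big)$. So we must show that $\Theta(w)/\Theta(\emptyset)$ is multiplicative under shuffles.

Write $t_i=t(N_i)$ and $y=t(M)$. By \eqref{factors},
\[
\frac{\Theta(w)}{\Theta(\emptyset)}=\frac{S(t_0;w)}{\prod_{i=1}^k\Phi_t(N_i,N_i)},\qquad
S(t_0;w)=\frac{t_0-y}{(t_0-t_1)(t_1-t_2)\cdots(t_k-y)}.
\]
The product of the $\Phi_t(N_i,N_i)$ does not depend on the order of the letters, so it suffices to treat $S$. We have $S(t_0;w)=\prod_{i=1}^k\lambda(t_{i-1},t_i)$ with $\lambda(z,v)=(z-y)/\big((z-v)(v-y)\big)$, and a direct computation gives
\[
\lambda(z,v)\lambda(v,v')+\lambda(z,v')\lambda(v',v)=\lambda(z,v)\lambda(z,v').
\]
Splitting the sum over shuffles according to the first letter, we obtain $\sum_wS(z;w)=S(z;u)S(z;u')$ by induction on $a+b$.
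\end{proof}

\subsection{From local to global}

\begin{definition}[Modelled maps]\label{def:modelled}
Let $\Pi\colon\tilde Y\to Y$ be a proper holomorphic map of complex $G$-manifolds. Suppose that its image is $P=f^{-1}(0)$, where $f$ is a smooth section of a Hermitian bundle $V$ whose derivative along $P$ is complex linear. We allow $V=0$.

We say that $\Pi$ is \emph{modelled on} $\pi$ if there are an \'etale map $q\colon U\to Y$, a principal $H$-bundle on $U$, a smooth section $\kappa$ of the associated $W$-bundle, and a lift $\tilde\kappa$ of $\kappa$ to the $\tilde W$-bundle over $\tilde U=U\times_Y\tilde Y$, with the following properties.
\begin{enumerate}[(a)]
\item The bundle associated with $Q$ embeds isometrically in $q^*V$, with mutually orthogonal sheets, in such a way that $f_u=\gamma(\kappa(u))$. The set $Z=\kappa^{-1}(Z_W)\cap q^{-1}(P)$ is proper over $Y$.
\item Let $u_1,\dots,u_k$ be the points of $Z$ over $y\in P$. Near $y$, in local trivializations, the map $(\kappa_{u_1},\dots,\kappa_{u_k},f_\perp)\colon Y\to W^k\times V_\perp$ is transverse to $\tilde W^k\times\{0\}$, and $\tilde\kappa$ identifies $\tilde Y$ with the fibre product.
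\item At points of $\tilde U$ over $Z$, the induced maps $\ker d\Pi\to\ker d\pi$ and $\coker d\Pi\to\coker d\pi$ are complex linear.
\end{enumerate}
\end{definition}

\begin{proposition}[Globalization]\label{prop:global}
If $\Pi$ is modelled on a blow-up model or a shuffle model, then $\Pi_*\Nm(\tilde\kappa^*\rho)=f^*\Th_V$ in $R^*_P(Y)$.
\end{proposition}

The content of this statement is that the sheets of $U$ may be permuted by monodromy and by stabilizers. It is proved in Appendix \ref{app}.

\section{Factorization of $\Psi$}\label{sec:factor}

We now prove Theorem \ref{thm:base}.

\subsection{Intermediate spaces}
Consider diagrams of marked prestable curves $C'_0\to C'\leftarrow C'_1$, in which each arrow contracts a union of disjoint tails, together with maps $\iota_i\colon C'_i\to\bP^{N_i}$ of degree $m_i$. The \emph{type} of a smooth point or a tail of $C'$ is the triple $(a,b,\epsilon)$. Here $a$ and $b$ are the degrees of $\iota_0$ and $\iota_1$ on its preimages, and $\epsilon\in\{0,1\}$ is the number of marked points it contains. The bidegree $(a,b)$ of a component of $C'$ is defined in the same way. We order the finitely many types lexicographically.

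\begin{definition}
For a type $c\ge(0,0,1)$, let $\cN_c$ be the stack of diagrams such that
\begin{enumerate}[(i)]
\item the stabilization $C_i$ of $(C'_i,\iota_i)$ is a point of $\cB_i$, and $C'_i\to C'\times\bP^{N_i}$ is a stable map;
\item every unstable component of $C'$ has nonzero bidegree;
\item smooth points of $C'$ have type $\le c$, and tails of $C'$ have type $>c$.
\end{enumerate}
\end{definition}

These conditions are open. The stack of contractions $C'_i\to C'$ of disjoint tails is \'etale over the moduli of $C'_i$. It is smooth over the moduli of $C'$, because the tails can be reattached to any deformation of $C'$. The maps $\iota_i$ are unobstructed. Hence $\cN_c$ is smooth over the smooth stack of diagrams, and all three families of curves are versal. Put
\[
\theta_c=\theta(C'_0)\,\theta(C'_1)\,\theta(C')^{-1}.
\]
For $c=(0,0,1)$ nothing is contracted, so $\cN_c=\cN$ and $\theta_c=\theta(C)$. For the largest type, which we denote by $\infty$, the curve $C'$ has no tails. We treat $c=\infty$ first and then descend. In doing so we will see that each $\cN_c$ is a manifold.

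\subsection{Chains}

\begin{proposition}\label{prop:chains}
The map $\Pi_\infty\colon\cN_\infty\to Y$ is modelled on the shuffle model, and $(\Pi_\infty)_*\theta_\infty=\theta(C_0)\theta(C_1)[P]$.
\end{proposition}

\begin{proof}
\emph{The classifying map.} Let $Z$ consist of the pairs of a point of $P$ and a node of $\bar C$. Let $U\to Y$ be an \'etale neighbourhood of $Z$, pulled back from one of the normalized boundary of $\Mbar\subset\bD$. Order the branches of the node. Over it lies a chain of core nodes of $C_i$. By stability, each sphere of this chain has positive degree, counting the tails attached to it. Label the core nodes by elements of $\bZ/\ell$, so that the label increases by this degree across each sphere. There are $\ell$ such labellings, and the labels form a simplex of $\Sigma$. A labelling propagates uniquely to nearby curves. Thus an ordering and two labellings form a principal $\Lambda$-bundle $U'\to U$.

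On $U'$, the nodes with label $j$ define divisors $\{s_j=0\}$ and $\{s'_j=0\}$. Their sums $\{\tau=0\}$ and $\{\tau'=0\}$ are the pullbacks of the boundary branch under the two projections from $\bD$. The line bundles of these two divisors agree on the diagonal. Identify them, on the neighbourhood in $\bD$, by a smooth isomorphism which is congruent to the tautological one modulo the ideal of the diagonal, and call the result $Q$. Let $L$ extend the tangent line of the first branch. After choosing metrics, these data give an $H$-bundle on $U$ and the section $\kappa=(s,s')$.

Since $\tau-\tau'$ lies in the ideal of the diagonal, it is the image of $f$ under a complex linear map $q^*V\to Q$. Along $Z$ this map is $\pm d\tau$, so the maps belonging to the different nodes of $\bar C$ are jointly surjective. For a suitable metric on $V$, they are therefore the projections onto mutually orthogonal lines. This gives (a) of Definition \ref{def:modelled}.

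\emph{The fibres.} A point of $\cN_\infty$ over a given point of $P$ is a choice, for each node of $\bar C$, of a chain of spheres which contracts onto the chains in $C_0$ and in $C_1$, with no sphere contracted twice. The tails of $C_i$ are carried along to form $C'_i$. Such a diagram has no automorphisms. The nodes of the chain map to pairs of labels $(i,j)$, which form a staircase simplex running from the first pair to the last. Their smoothing parameters $r_{ij}$ satisfy
\[
s_i=\textstyle\prod_jr_{ij},\qquad s'_j=\prod_ir_{ij}
\]
up to units. Hence $\kappa$ lifts to $\tilde\kappa$, and the toric divisors pull back to the divisors $\{r_{ij}=0\}$.

The remaining moduli are the identifications of the spheres that survive in both $C_0$ and $C_1$. Let $z$ be a coordinate on the first branch of the node, and let $\sigma,\sigma'$ be the products of the smoothing parameters which precede such a sphere in $C_0,C_1$. Its two coordinates are $z/\sigma$ and $z/\sigma'$, so the identification is recorded by $\sigma/\sigma'$. These ratios are the coordinates on the corresponding torus orbit in the fibre of $\pi$. Therefore $\cN_\infty$ maps bijectively to the manifold obtained from $P$ by taking the staircase resolution of each factor \eqref{toric}. This map is an isomorphism where $C'$ is stable, which is the complement of a set of codimension two. Its Jacobian then vanishes nowhere, so it is an isomorphism.

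The vanishing coordinates $s_i,s'_j$ and the components of $f_\perp$ have independent differentials by versality. Since the strata of $Z_W$ are $T_\bC$-orbits, this gives (b). In a suitable local $T_\bC$-trivialization, $\kappa$ is holomorphic except that one coordinate, which vanishes at the given point, is multiplied by a function equal to $1$ on $P$. Thus $d\kappa$ is complex linear at that point and $\tilde\kappa$ is holomorphic. This gives (c).

\emph{The class.} The curves $C'_i$ and $C_i$ have the same tail nodes, while $C'_i$ and $C'$ have the same core nodes. Hence
\[
\frac{\theta_\infty}{\theta(C_0)\theta(C_1)}=\frac{\theta^\core(C')\,\theta^\core(\bar C)}{\theta^\core(C_0)\,\theta^\core(C_1)}.
\]
By transitivity, each of the four factors is the norm of a unit on $\tilde U$. On the $\Lambda$-cover, this unit is a product over labels. The first tangent line at a core node is $L$ twisted down by the divisors of the preceding nodes, because $dz=\sigma\,d(z/\sigma)$. So the four units become the pullbacks of $\chi_r,\chi_\tau,\chi_s,\chi_{s'}$ from \eqref{chain}. Pullback to the $\Lambda$-cover is injective, so the displayed quotient is $\Nm(\tilde\kappa^*\rho)$. Now apply Proposition \ref{prop:global} and the projection formula.
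\end{proof}

\subsection{Tails}
Fix a type $c=(a,b,\epsilon)>(0,0,1)$ with predecessor $c^-$, and assume that $\cN_c$ is a manifold. Let $Z_c$ consist of the pairs of a point of $\cN_c$ and a point $x\in C'$ of type $c$. It is proper over $\cN_c$, because types can only increase under specialization. We write diagrams in $\cN_{c^-}$ with double primes.

\begin{lemma}[Wall-crossing]\label{lem:wall}
There is a natural map $\Pi\colon\cN_{c^-}\to\cN_c$, which is an isomorphism if $ab=0$. Otherwise, $Z_c\to\cN_c$ is an immersion of codimension $3-\epsilon$ with transverse branches, and $\Pi$ is locally the fibre product of the blow-ups of the branches.
\end{lemma}

\begin{proof}
A tail of $C''$ of type $c$ is irreducible. If it were not, then by (iii) it would have exactly one maximal proper subtail, again of type $c$, and the remaining component would violate (ii). We define $\Pi$ by contracting these tails and then stabilizing the maps in (i).

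Assume that $ab\neq0$, and let $x\in C'$ have type $c$. Let $S_i$ be the component of the tail of $C'_i$ over $x$ along which that tail is attached, with the attaching node removed. It is an affine line. To lift the diagram, we attach an affine line $S$ to $x$ at infinity and choose affine maps $S_i\to S$. A constant map means that $C''_i$ has an extra component, to which the old tail is attached at the image point. If $x$ is marked, the two maps must agree on the images of the marked point. Condition (iii) says that they are not both constant with the same value. The affine group of $S$ acts freely on these choices, with quotient $\bP^{2-\epsilon}$. The choices at different points $x$ are independent.

Next, choose a fibre coordinate $z$ near $x$. Choose two local sections of $C'_i$ lying over distinct points of $S_i$, the first being the marked section if $x$ is marked. Let their $z$-values be $p_i$ and $p_i+\sigma_i$, and put $\delta=p_1-p_0$. Then $\sigma_i$ is a smoothing parameter of the attaching node, and the branch of $Z_c$ is
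\[
\sigma_0=\sigma_1=\delta=0.
\]
Here $\delta$ vanishes identically, and is omitted, if $\epsilon=1$. Tails can be smoothed and moved independently while $C'$ stays fixed. So these functions, taken for all $x$ of type $c$, have independent differentials.

On $\cN_{c^-}$ we can write $z=p+\lambda w$, where $w$ is a coordinate on $S$ and $\lambda$ smooths the new node of $C''$. It follows that
\[
(\sigma_0,\sigma_1,\delta)=\lambda\cdot(\sigma'_0,\sigma'_1,\delta').
\]
The primed functions are the coefficients of the two affine maps, up to a common translation, so they do not all vanish. Thus $\Pi$ lifts to the blow-up, and the lift is bijective by the description of the fibres. It is an isomorphism away from the exceptional divisors, and each of these pulls back to a reduced divisor $\{\lambda=0\}$. Its Jacobian can therefore vanish only in codimension two, so the lift is an isomorphism.

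If $ab=0$, there is only one affine map, which must be nonconstant. The same argument applies with $\lambda$ a unit multiple of the single $\sigma_i$.
\end{proof}

\begin{proposition}\label{prop:tails}
We have $\Pi_*\theta_{c^-}=\theta_c$.
\end{proposition}

\begin{proof}
Only the factors $\theta^\tail$ change. If $b=0$, then $C''_0=C'_0$, and the new nodes of $C''_1$ and $C''$ make equal contributions, which cancel. The case $a=0$ is symmetric. So assume that $ab\ne0$.

On $Z_c$, let $L$ be the tangent line of $C'$ at $x$, and let $M_i$ be the cotangent line of $S_i$ at infinity. The differentials $d\sigma_i$ and $d\delta$ filter the normal bundle of $Z_c$, with graded pieces $LM_0^{-1}$, $LM_1^{-1}$ and, if $\epsilon=0$, $L$. Split this filtration smoothly, extend the line bundles to a tubular neighbourhood $U$, and choose a section $\kappa$ defining $Z_c$. By Lemma \ref{lem:wall}, $\Pi$ is then modelled on the blow-up model with $r=3-\epsilon$. Let $E\subset\tilde U$ be the exceptional divisor and put $N=L(-E)$.

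The curve $C''$ has one new node along $E$, so $\theta(C'')/\Pi^*\theta(C')=\Nm\,\phi[L,E]$.

Now consider $C''_i$. Let $U_i\to\cN_{c^-}$ be the \'etale neighbourhood of the tail nodes of $\Pi^*C'_i$, and extend $L$ to it as the first tangent line. The nodal divisor in $U_i$ is a sum $E+D$, given near $E$ by $\lambda\sigma'_i=0$. The tail nodes of $C''_i$ form the disjoint union $E\sqcup D$. Their first tangent lines are $L$ on $E$ and $L(-E)$ on $D$, because $dz=\lambda\,dw$. By Lemma \ref{lem:norm}, the quotient $\theta(C''_i)/\Pi^*\theta(C'_i)$ is the norm from $U_i$ of
\[
\phi[L,E]\ \phi[L(-E),D]\ \phi[L,E+D]^{-1}.
\]
Note that $M_i=L(-E-D)$ on $E$. The displayed unit is pulled back from the representation $LN^{-1}\oplus NM_i^{-1}$ of a rank three torus, where it is supported on the union of the axes. By Lemma \ref{lem:points}, it equals the unit supported on $E$ alone which is defined by the series $\phi(L,N)\phi(N,M_i)/\phi(L,M_i)$.

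Combining the three quotients and comparing with \eqref{rhoB}, we find that $\theta_{c^-}=\Pi^*\theta_c\cdot\Nm(\tilde\kappa^*\rho)$. Proposition \ref{prop:global}, with $V=0$, gives the result.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:base}}
The map $\Psi$ is the composite of the maps $\cN_{c^-}\to\cN_c$ followed by $\Pi_\infty$. The theorem therefore follows from Propositions \ref{prop:tails} and \ref{prop:chains}. \qed

\begin{remark}[Genus zero]\label{rem:genus0}
We inverted $2$ only to define $\chi$ and to descend along the covers which order branches and label chains. If $g=0$, these covers have canonical sections. Take the first branch of a core node to be on the side of the first marked point, and label the node by the total degree on that side. We may then use $R=MU$, take $H=T$, and replace $\chi$ by $\phi$. The proof of Lemma \ref{lem:shuffle} applies with $t=e$, since the formula for $\Theta(w)/\Theta(\emptyset)$ is unchanged. So Theorem \ref{thm:base} holds over $MU$ for this variant of $\theta$.
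\end{remark}

\begin{remark}[The prime $2$]\label{rem:two}
In Morava $E$-theory of height $h\ge2$ at the prime $2$, no unit $\rho$ invariant under reversal of chains satisfies Lemma \ref{lem:shuffle}. To see this, take $a=b=1$ and restrict to $L=M=\bC$, so that $e(Q)=0$. Put $x=e(L_1)$ and $y=e(L'_1)$. Reversal acts by the formal inverse $\iota$ and exchanges the two fixed points. Let $\varepsilon$ be the tangent Euler class at one of them, divided by the value of $\rho$ there. The required identity reads $\varepsilon+\iota\varepsilon=0$. Modulo the maximal ideal, $\varepsilon=u\,xy(x+y)+\cdots$ and $\iota x=x+vx^{2^h}+\cdots$ with $u,v\ne0$. Then $\varepsilon+\iota\varepsilon=uv(x^{2^h}y^2+x^2y^{2^h})+\cdots$, which is nonzero.
\end{remark}

\section{Product formula for Gromov--Witten invariants}\label{sec:pf}

\subsection{Proof of the product formula}
Consider the representable map $\bar\Psi=(\st,\Psi)\colon\cN\to\Mbar\times\cB_0\times\cB_1$. Let $\Gamma_i$ be the class, on its target, of the graph of $\st\colon\cB_i\to\Mbar$.

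\begin{lemma}[Reduction to the base]\label{lem:reduce}
Let $\xi,\xi_0,\xi_1$ be weights on $\cN,\cB_0,\cB_1$ with $\bar\Psi_*\xi=\xi_0\xi_1\Gamma_0\Gamma_1$. Then the class \eqref{GWdef} of the pullback chart with weight $\xi$ equals $\GW^{X_0}_{g,n,A_0}(\xi_0)\cdot\GW^{X_1}_{g,n,A_1}(\xi_1)$.
\end{lemma}

\begin{proof}
The thickening of the pullback chart is $\tilde\cT=(\cT_0\times\cT_1)\times_{\cB_0\times\cB_1}\cN$. By \eqref{int}, we may push the integrand of \eqref{GWdef} forward to $\cT_0\times\cT_1$ before integrating. The evaluation class and the Thom class are pulled back from $\cT_0\times\cT_1$, where they are products of the classes of the factors. The map $\cT_0\times\cT_1\to\cB_0\times\cB_1$ is a submersion. By base change, the remaining factor $\Gamma_\st\cdot\xi$ therefore pushes forward to the pullback of $\bar\Psi_*\xi$. The integrand is now the product of the integrands for $\cK_0$ and $\cK_1$, and we conclude by \eqref{int}.
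\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Invariance was shown after Definition \ref{def:theta}. Let $j\colon Y\to\Mbar\times\cB_0\times\cB_1$ be given by the stabilization of $C_0$ and the projection. It is proper on a small closed neighbourhood of $P$, and $\bar\Psi=j\circ\Psi$.

Write $\Gamma_0$ as the Gysin image of $1$ under the graph map from $\cB_0\times\cB_1$. The pullback of $\Gamma_1$ under this map is the pullback of the diagonal class of $\Mbar$, which is the push-forward of $[P]$ along $Y\to\cB_0\times\cB_1$. Hence $\Gamma_0\Gamma_1=j_*[P]$. Applying $j_*$ to Theorem \ref{thm:base} gives
\[
\bar\Psi_*\theta(C)=\theta(C_0)\,\theta(C_1)\,\Gamma_0\Gamma_1.
\]
Map this identity to $\bE$, and apply Proposition \ref{prop:HS} and Lemma \ref{lem:reduce}. In genus $0$ at the prime $2$, use Remark \ref{rem:genus0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
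In rational cohomology, $\theta$ has degree zero and takes the value $1$ at every point. It therefore equals $1$, and the preceding proof gives \eqref{PF}.

For $K$-theory, note that $P$ has normal toric singularities by \eqref{toric}. These are rational \cite[\S3.5]{Ful93}, so $R\Psi_*\cO_\cN=\cO_P$. The stabilization maps are flat, so the derived tensor product of the structure sheaves of the two graphs is $j_*\cO_P$. Thus $\bar\Psi_*1=\Gamma_0\Gamma_1$ in the algebraic $K$-theory of the quotient of $\Mbar\times\cB_0\times\cB_1$ by $G_\bC$.

Present $\Mbar$ as the quotient of a smooth quasi-projective variety by a projective linear group. Consider the comparison map from equivariant algebraic $K$-theory to the topological $K$-theory of a maximal compact subgroup. It is multiplicative, and it commutes with push-forward along equivariant projective morphisms of smooth varieties \cite{BFM79,Tho88}. So the same identity holds topologically, and Lemma \ref{lem:reduce} applies with all weights equal to $1$.
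\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kunneth}]
The product formula for $(g,n)=(0,3)$ gives
\[
\mathsf m(a_0\times a_1,b_0\times b_1)=(-1)^{|a_1||b_0|}\,\mathsf m(a_0,b_0)\times\mathsf m(a_1,b_1).
\]
Taking $b_0=b_1=1$ shows that the invertible operator $\mathsf m(\cdot,1)$ also respects cross products. The same is then true of $*$. The cross product itself is undeformed, which gives the last assertion.
\end{proof}

\subsection{Necessity of the normalization}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
Take $X_0=\bP^{a+1}$ and $X_1=\bP^{b+1}$ with $a,b\geq0$. The three moduli spaces are regular and have no automorphisms, so their Gromov--Witten classes are the Gysin images of $1$. In each factor, constrain the first marked point to a general point, and the other two to general hyperplanes $H,H'$. These conditions are transverse by Kleiman's theorem.

In the first factor, there is exactly one solution for each line through the point. So the solutions form $H\cong\bP^a$. The domain is singular precisely along the hyperplane $D_0=H\cap H'$, where the line is a tail containing the first marked point. In the second factor we get $D_1\subset\bP^b$ in the same way. Over $\bP^a\times\bP^b$, the only nontrivial step in Lemma \ref{lem:wall} has $c=(1,1,1)$. The constrained moduli space of the product is therefore the blow-up of $\bP^a\times\bP^b$ along $D_0\times D_1$.

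Let $x,y$ be the hyperplane classes. By localization on the blow-up of $\bC^2$, the push-forward of $1$ from this blow-up is the power series
\[
B(x,y)=\frac{x}{x-_Fy}+\frac{y}{y-_Fx}.
\]
So \eqref{PF} implies that $\int_{\bP^a\times\bP^b}(B-1)=0$ for all $a,b\ge0$. Since $\int x^iy^j=[\bP^{a-i}][\bP^{b-j}]$, induction on $a+b$ gives $B=1$. Substitute $x=F(u,y)$ and let $\bar u$ be the formal inverse of $u$. The equation becomes
\[
F(u,y)=u-\frac{u}{\bar u}\,y.
\]
Thus $F$ is affine in $y$. By symmetry, $F(x,y)=x+y-\beta xy$.

Over a field of positive characteristic, such a law has height $1$ or $\infty$. This excludes Morava $E$-theory of height at least $2$. For Morava $K$-theory at an odd prime, $\beta$ lies in $\pi_2=0$, which contradicts finiteness of the height.
\end{proof}

\appendix

\section{Norms and Gysin maps}\label{app}

This appendix proves Proposition \ref{prop:global}.

\subsection{Orientations}
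A \emph{normal datum} for a smooth map $\pi\colon S'\to S$ is an exact sequence of real vector bundles
\[
0\to T_{S'}\xrightarrow{(d\pi,\mathsf a)}\pi^*T_S\oplus I\xrightarrow{(\mathsf b,\mathsf c)}\nu\to0,
\]
together with complex structures on $I$ and $\nu$. It determines a complex orientation of $\pi$, which depends only on its homotopy class. Exactness means that $\mathsf a$ and $\mathsf b$ induce isomorphisms $\ker d\pi\to\ker\mathsf c$ and $\coker d\pi\to\coker\mathsf c$.

\begin{lemma}[Recognizing the complex orientation]\label{lem:orient}
Suppose that $\pi$ is holomorphic, and that $\mathsf c$ and these two isomorphisms are complex linear at every point. Then the normal datum gives the standard orientation.
\end{lemma}

\begin{proof}
Deform $\mathsf a$ and $\mathsf b$ linearly to their complex linear parts. The equation $\mathsf b\,d\pi+\mathsf c\,\mathsf a=0$ persists and the two induced isomorphisms do not change, so the sequence stays exact. At the end, all maps are complex linear.
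\end{proof}

\subsection{A cocycle on the model}
Let $K\subset W$ be a small ball in the blow-up model, and a set of the form $\{\min|s_j|\le\varepsilon,\ \min|s'_j|\le\varepsilon\}$ in the shuffle model. The inclusion $W\setminus K\subset W\setminus Z_W$ is an isomorphism on $R^*_H$; in the second case, use Mayer--Vietoris. We enlarge $K$ slightly when necessary.

Embed $\tilde W$ equivariantly in a real representation, and multiply the embedding by a cutoff function. This gives a map $\jmath$ which vanishes outside $\pi^{-1}(K)$ and for which $(\pi,\jmath)$ is an embedding. Let $I$ be the complexified representation and $J$ the complex structure of $\tilde W$. For $0\le\lambda\le1$, put
\[
\mathsf a_\lambda=d\jmath-i\lambda\,d\jmath\circ J.
\]
The maps $(d\pi,\mathsf a_\lambda)$ are injective. Outside $K$, their cokernels $\nu_\lambda$ are identified with $Q\oplus I$ by $d\gamma$. The map $\mathsf a_1$ is complex linear, so $\nu_1$ is complex. Transporting this complex structure gives a path of normal data $(\mathsf a_\lambda,\mathsf b_\lambda,\mathsf c_\lambda)$. It is constant outside $K$, and it runs from the normal bundle of $\tilde W\subset W\times I$ to a complex linear datum.

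The relative Pontryagin--Thom construction now gives a section $\mu$ of $MU(Q\oplus I)$ over the Borel construction of $W\times I$. It cuts out $\tilde W$ transversely with the normal datum for $\lambda=0$, and it equals $\eta(\gamma)$ outside $K$. Represent $\rho$ by a cocycle equal to $1$ outside $K$. Extend this cocycle to the union of a tubular neighbourhood of $\tilde W$ with $(W\setminus K)\times I$, and arrange that $\mu$ is the base point off this region. Then
\[
\alpha=\mu\cdot\rho
\]
is a $Q$-cocycle on $W$ which represents $\pi_*\rho$ and equals $\eta(\gamma)$ outside $K$.

The difference between $\alpha$ and $\eta(\gamma)$ is a class in $R^*_H(W,W\setminus Z_W)$. By Lemmas \ref{lem:blowup} and \ref{lem:shuffle}, it vanishes at each point of $Z_W$. Restriction from $H$ to $T$ is injective, so the class is zero by Lemma \ref{lem:points}. Hence, after enlarging the auxiliary bundle, $\alpha$ is homotopic to $\eta(\gamma)$ by a homotopy which is constant outside $K$.

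\subsection{Taking the norm}
Shrink $U$ around $Z$ and $Y$ around $P$. By (a) of Definition \ref{def:modelled}, the set $\kappa^{-1}(K)$ is then proper over $Y$ for all small $K$. Pull back the homotopy by $\kappa$ and apply Construction \ref{con:norm}. We obtain a homotopy
\begin{equation}\label{homotopy}
\Nm(\kappa^*\alpha)\simeq\eta(f).
\end{equation}

When $V\ne0$, we must control its support. Let $\beta$ be a cutoff function on $U$ which equals $1$ on $\kappa^{-1}(K)$ and is supported in a slightly larger set. Put $f'=f-\sum_u\beta(u)f_u$. Given $\varepsilon'>0$, we can take $K$ so small that $f'\neq0$ wherever $|f|\ge\varepsilon'$. In \eqref{norm}, replace $f_\perp$ by $f_\perp+h(|f|)f'$, where $h$ increases from $0$ at $\varepsilon'$ to $\infty$ at $2\varepsilon'$. This creates no new zeros, and it makes the whole homotopy equal to the base point for $|f|\ge2\varepsilon'$. So \eqref{homotopy} holds with support in any prescribed neighbourhood of $P$, and its right side represents $f^*\Th_V$.

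It remains to identify the left side. By commutativity of $R$, it is the product of $\Nm(\kappa^*\mu)$ with a cocycle which is defined near the support of $\Nm(\kappa^*\mu)$. The section $\Nm(\kappa^*\mu)$ takes values in $MU(V\oplus\mathbf I)$, and it cuts out the locus
\[
\{(y,w):(\kappa(u),w_u)\in\tilde W\text{ for all }u\in\kappa^{-1}(K)\text{ over }y,\quad f_\perp=0,\quad w_\perp=0\}.
\]
This locus lies over $P$. For a sheet $u\notin Z$, the condition just says that $f_u=0$ and prescribes $w_u$. By (b), the locus is therefore a transversely cut out copy of $\tilde Y$ in $\mathbf I$. The second factor restricts on it to $\Nm(\tilde\kappa^*\rho)$. Hence $\Nm(\kappa^*\alpha)$ represents $\Pi_*\Nm(\tilde\kappa^*\rho)$ for the orientation of $\Pi$ determined by this normal bundle.

To check that this orientation is the standard one, choose a connection on the $H$-bundle and compatible connections on $V$ and $\mathbf I$. For each $\lambda$, the formulas
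\[
\mathsf a=\sum_u\mathsf a_\lambda\circ D\tilde\kappa_u,\qquad
\mathsf b=\bigoplus_u\mathsf b_\lambda\circ D\kappa_u\oplus(Df)_\perp,\qquad
\mathsf c=\bigoplus_u\mathsf c_\lambda\oplus\mathrm{id}_{\mathbf I_\perp}
\]
define a normal datum for $\Pi$, with values in $\bigoplus_u\nu_\lambda\oplus V_\perp\oplus\mathbf I_\perp$. It is exact by (b). It varies continuously as sheets leave $K$, because the data on the model are constant there. For $\lambda=0$ it is the datum of the embedding above. For $\lambda=1$, the map $\mathsf c$ is complex linear. The induced maps on the kernel and cokernel of $d\Pi$ are complex linear as well, by (c) for the sheets in $Z$ and by the linearity of $Df$ for the other summands. Lemma \ref{lem:orient} shows that the orientation is standard, and Proposition \ref{prop:global} follows. \qed

\end{document}
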